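\documentclass[letterpaper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{Bang-Bang Control of Switched Networks\\ with the Fewest Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of bang-bang pulses needed to control a fourth order switched lossless network, and we give explicit controls for it. For almost all values of the circuit elements, the least number of pulses which suffices for every target in $SO(4)$ is $\max\{6,\lfloor\pi/\theta\rfloor+2\}$, where $\theta$ is an explicit angle. This extends Lowenthal's formula for $SO(3)$, and it follows from a theorem on any number of $SU(2)$ systems which share one switch. For nonresonant frequencies we also find a necessary and sufficient condition for a state transfer on $S^3$ with a prescribed number $k\ge3$ of pulses. Finally, for all values of the circuit elements, closed form controls achieve every state transfer. Whenever the network is controllable on $SO(4)$, they also prepare every target there, with less than ten times the optimal worst case number of pulses. All controls are exact, and all durations are positive.
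\medskip

\noindent\textbf{Keywords: }bang-bang controls, order of generation, Lie group, spherical polygon, switched electrical network.
\end{abstract}

\section{Introduction}

This paper concerns exact control of lossless networks by a switch with two positions. A control is a sequence of pulses, during each of which the switch stays in one position. Preparing a target with $k$ pulses amounts to writing it as a product of $k$ factors taken alternately from two one-parameter semigroups. The least $k$ which suffices for all targets is the \textit{order of generation}, $N$.

The networks come from Wood \cite{W}. Their reachable sets are described by the theory of Jurdjevic and Sussmann \cite{JS}, and approximate controls were obtained by averaging in \cite{LK}. Flores and Ramakrishna \cite{FR} passed to $SU(2)$ and found explicit bang-bang controls for a third order network. Their fourth order network becomes two $SU(2)$ systems with one control. For it they obtained transfers from $(1,0,0,0)^T$ to the other coordinate axes, in general under a resonance condition: a certain ratio of frequencies must be an odd integer, and two circuit elements must be equal. They left open both general targets and general circuits.

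For a single copy of $SO(3)$ or $SU(2)$ the subject is well understood. Lowenthal \cite{L1,L2} proved that $N=\lceil\pi/\theta\rceil+1$, where $\theta\in(0,\pi/2]$ is the angle between the two axes. D'Alessandro \cite{D04} and Hamada \cite{H} found the shortest factorization of each target. For groups of higher rank, finiteness and upper bounds are given in \cite{CS,S,D02}. We know of no earlier determination of $N$ for $SO(4)$. The general exact method of \cite{D09} requires the solution of nonlinear equations, and it removes negative durations exactly only when the flows are periodic. The fourth order network appears in that paper as an example of approximate control.

Three results are obtained here. First, consider $n\ge2$ copies of $SU(2)$ with one switch and nonresonant frequencies, and let $\theta$ be the smallest of the $n$ angles between the axes. We find the least number of pulses for almost every target. For generic pairs and even $n$, in particular for $SO(4)$, we prove
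\begin{equation}
N=\max\{3n,\ \lfloor\pi/\theta\rfloor+2\}.\label{main}
\end{equation}
For odd $n$ this number of pulses suffices for all but finitely many targets, and one more suffices for all. \textit{Thus the only generic obstructions to sharing a switch are the count of parameters and the obstructions present in each copy separately.} Second, for nonresonant frequencies we decide exactly which state transfers on $S^3$ are possible with $k\ge3$ pulses. Third, we answer the questions of \cite{FR} by an algorithm in closed form which applies to \textit{every} choice of inductances and capacitances.

The description of a factorization by a path on the sphere is familiar from \cite{D04,H}. The new ingredient in the first two results is Lemma \ref{minors}: the $3\times3$ minors formed from the vertices of a spherical polygon with prescribed sides satisfy no linear relation. It allows the paths for the different copies to be chosen so that the full Jacobian has maximal rank.

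Section 2 fixes the notation and presents the network. Section 3 contains the facts about polygons. The shortest factorizations are found in section 4, and the explicit controls in section 5. Conclusions are drawn in the last section.

\section{$SU(2)$, $SO(4)$ and the Network}

We regard $SU(2)$ as the unit quaternions and $\R^3$ as the pure quaternions. For a unit vector $a$ put
\[
R(a,\phi)=e^{\phi a/2}=\cos(\phi/2)+a\sin(\phi/2).
\]
A unit quaternion $p$ acts on vectors by $p[v]=pvp^{-1}$, and $R(a,\phi)$ acts as the rotation by $\phi$ about $a$. The spherical distance between unit vectors is $\angle(v,w)\in[0,\pi]$.

Let $G$ be a quotient of $SU(2)^n$, $n\ge2$, by a central subgroup. Each $g\in G$ determines $n$ rotations $g_1,\dots,g_n\in SO(3)$. The two positions of the switch correspond to generators $X,Y$ with
\[
e^{tX}=\big(R(a_j,\lambda_jt)\big)_{j=1}^n,\qquad e^{tY}=\big(R(b_j,\mu_jt)\big)_{j=1}^n .
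\]
The pair is \textit{admissible} if all $\lambda_j,\mu_j$ are nonzero and no $a_j$ is parallel to $b_j$. Otherwise some component stays in a circle subgroup, and $G$ is not generated. After changing the signs of $b_j$ and $\mu_j$ if necessary, we have
\[
\theta_j=\angle(a_j,b_j)\in(0,\pi/2],\qquad \theta=\min_j\theta_j .
\]
An admissible pair is \textit{nonresonant} if $\lambda_1,\dots,\lambda_n$ are linearly independent over $\mathbb{Q}$, and so are $\mu_1,\dots,\mu_n$.

A \textit{pattern} of length $k$ is one of the two sequences $W=(W_1,\dots,W_k)$ in which $X$ and $Y$ alternate. It defines the map
\[
E_W(t)=e^{t_1W_1}\cdots e^{t_kW_k},\qquad t\in\R^k,
\]
whose rightmost factor is the first pulse. Shorter products arise by setting some $t_i=0$. The number $N$ is the least $k$ such that every $g\in G$ is a product of at most $k$ pulses of positive duration. Our lower bounds remain true if negative durations are allowed.

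The fourth order network of \cite{W,FR} is
\begin{equation}
\dot x=\begin{pmatrix}0&-\nu&0&\gamma u\\ \nu&0&\delta u&0\\ 0&-\delta u&0&-\beta\\ -\gamma u&0&\beta&0\end{pmatrix}x,\qquad u\in\{0,1\},\label{net}
\end{equation}
where $\nu=(L_1C_2)^{-1/2}$, $\beta=(L_3C_4)^{-1/2}$, $\gamma=(L_1C_4)^{-1/2}$ and $\delta=(L_3C_2)^{-1/2}$. With $x=x_1+x_2\qi+x_3\qj+x_4\qk$, it reads
\[
\dot x=\tfrac12\big((\nu+\beta)\qi-u(\gamma+\delta)\qk\big)x-\tfrac12x\big((\beta-\nu)\qi+u(\gamma-\delta)\qk\big).
\]
This is the case $n=2$, with $(p,q)\in SU(2)^2$ acting by $x\mapsto pxq^{-1}$ and $G=SO(4)$. Let $X$ correspond to $u=0$ and $Y$ to $u=1$. The pair is admissible exactly when $\nu\ne\beta$ and $\gamma\ne\delta$. Then $a_1=a_2=\qi$, $\lambda_1=\nu+\beta$, $\lambda_2=\beta-\nu$, and
\begin{equation}
\tan\theta_1=\frac{\gamma+\delta}{\nu+\beta},\qquad
\tan\theta_2=\frac{|\gamma-\delta|}{|\beta-\nu|},\qquad
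\mu_j=\frac{\lambda_j}{\cos\theta_j}.\label{angles}
\end{equation}
Note that $\lambda_1>|\lambda_2|$ and $\mu_1>|\mu_2|$. Since $\nu\beta=\gamma\delta$,
\begin{equation}
\lambda_1^2(1-\tan^2\theta_1)=\lambda_2^2(1-\tan^2\theta_2)=\Big(\frac1{L_1}-\frac1{L_3}\Big)\Big(\frac1{C_2}-\frac1{C_4}\Big).\label{between}
\end{equation}
Hence $\theta_1=\theta_2=\pi/4$ if $L_1=L_3$ or $C_2=C_4$. Otherwise $\theta_1$ lies strictly between $\theta_2$ and $\pi/4$.

\section{Chains on the Sphere}

Let $\ell=(\ell_1,\dots,\ell_{m-1})$, with every $\ell_i\in(0,\pi)$. A \textit{chain} with steps $\ell$ is a sequence of unit vectors $v_1,\dots,v_m$ such that $\angle(v_i,v_{i+1})=\ell_i$. Its \textit{span} is $\angle(v_1,v_m)$. Let $I(\ell)$ be the set of possible spans. Interior points of $I(\ell)$ are taken in $\R$, so $0$ and $\pi$ are never interior.

\begin{lemma}\label{range}
(a) $I(\ell)$ is a compact interval. If $d$ is interior to it and $1<i<m$, then some chain of span $d$ has $\det(v_1,v_i,v_m)\ne0$.

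(b) For $r\ge2$ steps, all equal to $\theta\le\pi/2$, the interval is $[0,\min\{\pi,r\theta\}]$.
\end{lemma}

\begin{proof}
The side lengths of spherical triangles form the convex set
\[
\Delta=\{(s',s'',d):\ |s'-s''|\le d\le\min\{s'+s'',\,2\pi-s'-s''\}\}.
\]
Its interior corresponds to linearly independent vertices. Split the chain at $v_i$, and let $I',I''$ be the sets of spans of the two parts. Then $I(\ell)$ is the projection of $\Delta\cap(I'\times I''\times\R)$ on the last coordinate. By induction, $I'$ and $I''$ are compact intervals which meet $(0,\pi)$. So this intersection is compact and convex, and it contains an interior point of $\Delta$. Hence $I(\ell)$ is also a compact interval which meets $(0,\pi)$.

If $d$ is interior to $I(\ell)$, it is the last coordinate of a convex combination of that interior point, with positive weight, and another point of the intersection. This combination is interior to $\Delta$, which proves (a).

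For (b), fix two endpoints at distance $d\le r\theta$. Suppose the current vertex is at distance $e$ from the final one. If $e\ge2\theta$, step toward the final vertex along a shortest arc. Otherwise step to the apex of an isosceles triangle with sides $\theta,\theta,e$. Each step replaces $e$ by $\max\{\theta,e-\theta\}$. After $r-1$ steps the distance is $\theta$, and the last step completes the chain.
\end{proof}

\begin{lemma}\label{minors}
Let $m\ge3$ and let $d$ be interior to $I(\ell)$. Then the functions
\[
[pqr]=\det(v_p,v_q,v_r),\qquad 1\le p<q<r\le m,
\]
are linearly independent on the set of chains with steps $\ell$ and span $d$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the rotation by $\ell_i$ about $e_2$, and $S(\phi)$ the rotation by $\phi$ about $e_3$. Up to a rotation, every chain has the form
\[
v_1=e_3,\qquad v_i=Q_1S(\phi_2)Q_2\cdots S(\phi_{i-1})Q_{i-1}e_3 .
\]
Increasing $\phi_i$ rotates the later vertices about $v_i$. Therefore $v_p\cdot v_r$ depends only on the $\phi_i$ with $p<i<r$, and it is a trigonometric polynomial of degree at most one in each of them. The same is true of
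\begin{equation}
[pqr]=\partial_q(v_p\cdot v_r),\qquad \partial_q=\partial/\partial\phi_q.\label{deriv}
\end{equation}
Suppose that $F=\sum f_{pqr}[pqr]$ vanishes wherever $P=v_1\cdot v_m-\cos d$ does.

We first show that $F$ vanishes for all values of the angles. Fix $i$ with $1<i<m$. By Lemma \ref{range}(a) and (\ref{deriv}), there is a point where $P=0$ and $\partial_iP\ne0$. So, for an open set of values of the other angles, $P$ has a simple zero as a function of $\phi_i$, and hence two distinct zeros modulo $2\pi$. The trigonometric polynomials of degree at most one with two given zeros form a one dimensional space. Thus $F$ is a multiple of $P$ as a function of $\phi_i$. It follows that
\[
P\,\partial_iF=F\,\partial_iP
\]
on an open set, and by analyticity everywhere. As this holds for every $i$, the quotient $F/P$ is locally constant where $P\ne0$. By analyticity again, $F=\kappa P$ for a constant $\kappa$. Changing the signs of all the angles reflects the chain in the plane orthogonal to $e_2$. This fixes $P$ and changes the sign of $F$. Hence $F\equiv0$.

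Now suppose that some $f_{pqr}\ne0$, and choose such $p,r$ with $r-p$ as large as possible. For signs $\epsilon_i=\pm1$, consider the Fourier mode $\exp(\sqrt{-1}\sum_{p<i<r}\epsilon_i\phi_i)$. Its coefficient $C(\epsilon)$ in
\[
v_p\cdot v_r=e_3^TQ_pS(\phi_{p+1})Q_{p+1}\cdots S(\phi_{r-1})Q_{r-1}e_3
\]
is a product of entries of the $Q_i$ in the eigenbasis $e_3$, $(e_1\mp\sqrt{-1}\,e_2)/\sqrt2$ of $S$. The first and last entries have modulus $\sin\ell_i/\sqrt2$, and the others have modulus $(1\pm\cos\ell_i)/2$. So $C(\epsilon)\ne0$. By the choice of $p,r$, only terms $[pqr]$ with these outer indices contribute this mode to $F$. By (\ref{deriv}), its coefficient in $F$ is
\[
\sqrt{-1}\,C(\epsilon)\sum_{p<q<r}f_{pqr}\epsilon_q .
\]
This vanishes for every choice of signs, so $f_{pqr}=0$ for all $q$. This is a contradiction.
\end{proof}

\section{Decompositions with the Fewest Factors}

Fix a pattern $W$ of length $k$. Let $c_i^j\in\{a_j,b_j\}$ be the axis, and $\omega_i^j\in\{\lambda_j,\mu_j\}$ the frequency, of $W_i$ in the $j$th copy. We first let each copy have its own angles. For $\phi=(\phi_i^j)\in(\R/4\pi\mathbb{Z})^{kn}$ put
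\[
\Phi(\phi)=\big(R(c_1^j,\phi_1^j)\cdots R(c_k^j,\phi_k^j)\big)_{j=1}^n .
\]
Then $E_W(t)=\Phi(\omega t)$, where $\omega t$ denotes the array $(\omega_i^jt_i)$. If $\Phi(\phi)=g$, the vectors
\begin{equation}
v_i^j=\big(R(c_1^j,\phi_1^j)\cdots R(c_{i-1}^j,\phi_{i-1}^j)\big)[c_i^j],\qquad i=1,\dots,k,\label{chain}
\end{equation}
form a chain with steps $\theta_j$ from $c_1^j$ to $g_jc_k^j$.

Conversely, any $n$ such chains come from some $\phi$ with $\Phi(\phi)=g$. Indeed, $\phi_1^j,\dots,\phi_{k-1}^j$ can be chosen successively to produce $v_2^j,\dots,v_k^j$. The remaining factor of any chosen lift of $g_j$ fixes $c_k^j$, so it equals $R(c_k^j,\phi_k^j)$ for some $\phi_k^j$.

Two further facts will be used. The vector $v_{i+1}^j$ is obtained by rotating $v_{i-1}^j$ about $v_i^j$ through $\phi_i^j$. So a chain of span $(k-1)\theta_j$, which must follow a shortest arc, has
\begin{equation}
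\phi_i^j\equiv\pi\pmod{2\pi},\qquad 1<i<k.\label{straight}
\end{equation}
Also, the derivative of $s\mapsto\Phi(\phi+\omega s)$ at $s=0$, translated on the right to the identity, is one half of the $3n\times k$ matrix $J$ whose $i$th column is
\begin{equation}
(\omega_i^1v_i^1,\dots,\omega_i^nv_i^n).\label{jac}
\end{equation}

The next lemma converts separate angles into common durations.

\begin{lemma}\label{lift}
Let the pair be nonresonant, and let $G$ act smoothly on a manifold containing $x$ and $y$. Suppose that $\Phi(\phi^*)x=y$ and that $s\mapsto\Phi(\phi^*+\omega s)x$ is a submersion at $s=0$. Then $E_W(t)x=y$ for some $t$ with positive entries, at which $t\mapsto E_W(t)x$ is a submersion.
\end{lemma}

\begin{proof}
By the implicit function theorem, for each $\phi$ near $\phi^*$ there is an $s$ with all $|s_i|<1$ such that $\Phi(\phi+\omega s)x=y$ and the derivative in $s$ is still onto. By Kronecker's theorem, each half-line $\{(\omega_i^j\tau_i)_j:\tau_i\ge1\}$ is dense in $(\R/4\pi\mathbb{Z})^n$. So we may take $\phi=\omega\tau$ with all $\tau_i\ge1$, and put $t=\tau+s$.
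\end{proof}

\subsection{A given target}

For $g\in G$ let $d_j=\angle(c_1^j,g_jc_k^j)$. By (\ref{chain}), $g=E_W(t)$ implies $d_j\le(k-1)\theta_j$ for all $j$.

\begin{theorem}\label{target}
For a nonresonant pair, the following are equivalent.
\begin{enumerate}
\item[(a)] $g=E_W(t)$ for some $t$ with positive entries at which $E_W$ is a submersion.
\item[(b)] $d_j<(k-1)\theta_j$ for all $j$, and either $k>3n$, or $k=3n$ and $\Ad_gW_k$ is not a multiple of $W_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Then $J$ has rank $3n$, so $k\ge3n$. If $d_j=(k-1)\theta_j$, the $j$th chain lies in a plane, and the corresponding three rows of $J$ are dependent. The first and last columns of $J$ represent $W_1$ and $\Ad_gW_k$, and they must be independent if $k=3n$. So (b) holds.

Assume (b). By Lemma \ref{lift} it is enough to find chains for which $J$ has rank $3n$. Let $\Pi_j\in\Lambda^3\R^k$ be the exterior product of the three rows of $J$ belonging to the $j$th copy. Its coordinates are $\omega_p^j\omega_q^j\omega_r^j\det(v_p^j,v_q^j,v_r^j)$. We need
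\begin{equation}
\Pi_1\wedge\dots\wedge\Pi_n\ne0.\label{wedge}
\end{equation}
We determine the linear span of $\Pi_j$ as the $j$th chain varies. Every chain of span $d_j$ can be rotated to have the required endpoints, without changing its minors.

If $0<d_j<\pi$, Lemmas \ref{range}(b) and \ref{minors} show that the $\Pi_j$ span $\Lambda^3H_j$, where $H_j=\R^k$.

If $d_j\in\{0,\pi\}$, then $\omega_k^jv_k^j=\kappa_j\omega_1^jv_1^j$ for a constant $\kappa_j$. The three rows lie in the hyperplane
\[
H_j=\{z\in\R^k:z_k=\kappa_jz_1\},
\]
on which $z_1,\dots,z_{k-1}$ are coordinates. The first $k-1$ vertices form, up to rotation, an arbitrary chain of span $\theta_j$ if $d_j=0$, or of span $\pi-\theta_j$ if $d_j=\pi$. This span lies in $(0,\pi)$. It is less than $(k-2)\theta_j$, because $k\ge6$ in the first case and $\pi<(k-1)\theta_j$ in the second. By Lemmas \ref{range}(b) and \ref{minors}, the $\Pi_j$ again span $\Lambda^3H_j$.

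The chains can be chosen independently, and (\ref{wedge}) is multilinear. So it suffices to find three vectors in each $H_j$ such that all $3n$ vectors are independent. Every $H_j$ contains $e_2,\dots,e_{k-1}$ and a nonzero vector in the plane of $e_1,e_k$. If $k>3n$, use such a vector from $H_1$ and $3n-1$ of $e_2,\dots,e_{k-1}$. If $k=3n$, the $H_j$ are not all the same hyperplane, since that would mean $\Ad_gW_k=\kappa_1W_1$. Two of them, with different indices, therefore supply independent vectors in the plane of $e_1,e_k$. Use these two vectors together with $e_2,\dots,e_{k-1}$.
\end{proof}

\noindent\textbf{Remark 1:} The targets reached by fewer than $3n$ pulses form a null set. So do those with $d_j=(k-1)\theta_j$ for some $j$ and $k$, and those for which $\Ad_gW_k$ is a multiple of $W_1$. Hence, for almost every $g$, \textit{the least number of pulses is the least $k\ge3n$ for which one of the two patterns satisfies $d_j<(k-1)\theta_j$ for all $j$.}

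\subsection{The order of generation}

Let $L=\lfloor\pi/\theta\rfloor+2$. This is the least integer with $(L-1)\theta>\pi$.

\begin{theorem}\label{order}
Every admissible pair has $N\ge\max\{3n,L\}$. For a nonresonant pair, equality holds if $L>3n$. It also holds if $n$ is even and the numbers $|\lambda_j/\mu_j|$ are not all equal. In the remaining nonresonant cases $N\le3n+1$, and $3n$ pulses suffice for all but finitely many targets.
\end{theorem}

\begin{proof}
Counting dimensions gives $N\ge3n$. Let $k=L-1$, so that $k\ge3$ and $(k-1)\theta\le\pi$. Number the copies so that $\theta=\theta_1$. Take for $g_1$ the half-turn about $a_1\times b_1$ if $k$ is odd, and the half-turn about $a_1-b_1$ if $k$ is even. Then $d_1=\pi$ for both patterns of length $k$.

If $(k-1)\theta<\pi$, no target with this $g_1$ is reached. If $(k-1)\theta=\pi$, then (\ref{straight}) confines $t_2,\dots,t_{k-1}$ to a countable set. The attainable $(g_2,\dots,g_n)$ then lie in a countable union of smooth images of $\R^2$. This union is null in $SO(3)^{n-1}$. In both cases $N\ge L$.

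Now let the pair be nonresonant. For $k\ge L$, the inequalities $d_j<(k-1)\theta_j$ hold for every $g$. Theorem \ref{target} gives $N\le\max\{3n+1,L\}$, which settles the case $L>3n$.

Suppose that $L\le3n$, and take $k=3n$. A target can be missed only if $\Ad_gW_k$ is a multiple of $W_1$ for both patterns. This prescribes each $g_ja_j$ and $g_jb_j$ up to sign. Since $G$ has finite center, only finitely many $g$ qualify. If $n$ is even, then $\{W_1,W_k\}=\{X,Y\}$. In that case the condition forces all the $|\lambda_j/\mu_j|$ to be equal.
\end{proof}

\begin{corollary}\label{network}
In the network (\ref{net}), let $\nu\ne\beta$ and $\gamma\ne\delta$, and let $\lambda_1/\lambda_2$ and $\mu_1/\mu_2$ be irrational. If $L_1\ne L_3$ and $C_2\ne C_4$, then
\[
N=\max\Big\{6,\ \Big\lfloor\frac{\pi}{\theta_2}\Big\rfloor+2\Big\},\qquad
\tan\theta_2=\left|\frac{\sqrt{L_3C_2}-\sqrt{L_1C_4}}{\sqrt{L_1C_2}-\sqrt{L_3C_4}}\right| .
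\]
If $L_1=L_3$ or $C_2=C_4$, then $N$ is $6$ or $7$.
\end{corollary}

\begin{proof}
By (\ref{angles}), $|\lambda_j/\mu_j|=\cos\theta_j$. In the first case (\ref{between}) gives $\theta_1\ne\theta_2$. Moreover, either $\theta=\theta_2$, or both angles exceed $\pi/4$ and the maximum is $6$. In the second case $\theta=\pi/4$ and $L=6$. Now apply Theorem \ref{order}.
\end{proof}

\noindent\textbf{Remark 2:} Only resonances of low order can affect these bounds. Let $\mathcal K$ be a compact set of admissible pairs. Suppose that, for each pair in $\mathcal K$, every $g$ satisfies Theorem \ref{target}(b) for some pattern of length $k$. Then there is an $M$ such that $N\le k$ for every pair in $\mathcal K$ for which neither $\lambda$ nor $\mu$ is orthogonal to a nonzero integer vector of norm at most $M$.

To prove this, suppose it fails for $M=1,2,\dots$. Pass to a subsequence along which the offending pairs and targets converge. For the limiting pair and target, take angles $\phi^*$ at which $J$ has rank $3n$. Their construction did not use nonresonance. Along the sequence, the closures of $\{\tau\lambda:\tau\ge1\}$ are subgroups of $(\R/4\pi\mathbb{Z})^n$, and each nontrivial character is trivial on only finitely many of them. Their Haar measures therefore converge weakly to that of the whole torus. The same holds for $\mu$. Thus $\phi^*$ is a limit of arrays $\omega\tau$, with all $\tau_i\ge1$, formed with the frequencies of the sequence. The proof of Lemma \ref{lift}, with the pair and the target as additional parameters, shows that the offending targets are eventually reached. This is a contradiction.

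In particular, the formula in Corollary \ref{network} holds on an \textit{open} set of circuits of full measure.

\subsection{State transfers on $S^3$}

Let $G=SO(4)$ and $\Theta=\theta_1+\theta_2$. For $x\in S^3$ define
\[
D_X(x)=\angle(a_1,x[a_2]),\qquad D_Y(x)=\angle(b_1,x[b_2]).
\]
For the network, $\cos D_X(x)=x_1^2+x_2^2-x_3^2-x_4^2$. This measures how the energy is divided between the two oscillators.

\begin{theorem}\label{transfer}
Let the pair be nonresonant and let $W$ have length $k\ge3$. There are positive durations with $E_W(t)x=y$ if and only if
\begin{equation}
|D_{W_1}(y)-D_{W_k}(x)|<(k-1)\Theta .\label{gap}
\end{equation}
If (\ref{gap}) fails, there are no real durations either. The least number of pulses which suffices for all state transfers is
\begin{equation}
\max\Big\{3,\ \Big\lfloor\frac{\pi-|\theta_1-\theta_2|}{\theta_1+\theta_2}\Big\rfloor+2\Big\}.\label{NS}
\end{equation}
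\end{theorem}

\begin{proof}
Put $r=k-1$, $D=D_{W_k}(x)$ and $D'=D_{W_1}(y)$. Suppose that $\Phi(\phi)=(p,q)$ and $pxq^{-1}=y$. Let $v_i=v_i^1$ and $w_i=y[v_i^2]$. Since $yq=px$, the closed polygon
\[
v_1,\dots,v_k,w_k,\dots,w_1
\]
has sides $\theta_1$ ($r$ times), $D$, $\theta_2$ ($r$ times) and $D'$. By (\ref{jac}), the derivative of $\Phi(\phi+\omega s)x$ in $s_i$ at $s=0$ is $\frac12u_iy$, where
\[
u_i=\omega_i^1v_i-\omega_i^2w_i .
\]

Conversely, take any polygon with these sides. Rotate it so that $v_1=c_1^1$ and $w_1=y[c_1^2]$. Choose $p$ with $p[c_k^1]=v_k$ and $(px)[c_k^2]=w_k$, and put $q=y^{-1}px$. The chains $v_i$ and $y^{-1}[w_i]$ then come from some $\phi$ with $\Phi(\phi)=(p,q)$.

The triangle inequality gives $|D'-D|\le r\Theta$ for every such polygon. If equality holds, both chains follow a shortest arc. For $\phi=\omega t$, equation (\ref{straight}) then makes $\omega_2^1t_2$ and $\omega_2^2t_2$ odd multiples of $\pi$. This contradicts nonresonance, so (\ref{gap}) is necessary.

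Assume (\ref{gap}). By Lemma \ref{lift}, we need a polygon in which the $u_i$ span $\R^3$. We cut the polygon to obtain a chain to which Lemma \ref{minors} applies. By Lemma \ref{range}(b), $v_1$ can be any point within $r\theta_1$ of $v_k$, and $w_1$ any point within $r\theta_2$ of $w_k$. There are three cases.

\textit{Case 1: $D,D'\in(0,\pi)$.} The spans of $v_1,\dots,v_k,w_k,\dots,w_1$ fill the interval $[0,\pi]\cap[D-r\Theta,D+r\Theta]$. The required span $D'$ is interior to it.

In the other cases, we may reverse the order of the indices so that $D\in\{0,\pi\}$. Changing the signs of all $w_i$ and $\omega_i^2$ replaces $(D,D')$ by $(\pi-D,\pi-D')$ and preserves the $u_i$. So we may assume that $D=0$, that is, $w_k=v_k$.

\textit{Case 2: $D=0$ and $D'\in(0,\pi)$.} The spans of $v_1,\dots,v_k,w_{k-1},\dots,w_1$ fill $[0,\min\{\pi,r\Theta\}]$. Again $D'$ is interior.

\textit{Case 3: $D=0$ and $D'\in\{0,\pi\}$.} Now $w_1=\pm v_1$, and we use the chain $v_1,\dots,v_k,w_{k-1},\dots,w_2$. It must have span $\theta_2$ if $D'=0$, and span $\pi-\theta_2$ if $D'=\pi$. Its possible spans include all points of $[0,\pi]$ within $r\theta_1$ of the interval $[\theta_2,\min\{\pi,(r-1)\theta_2\}]$. So $\theta_2$ is interior. If $D'=\pi$, then (\ref{gap}) gives $\theta_2\le\pi-\theta_2<r\theta_1+(r-1)\theta_2$, so $\pi-\theta_2$ is interior too.

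In each case, different $u_i$ involve different vertices of the chain. The coefficient of $v_i$ in $u_i$ is $\omega_i^1$ or $\omega_i^1\pm\omega_i^2$, and it is nonzero by nonresonance. Hence $\det(u_1,u_2,u_3)$ is a nontrivial combination of minors. By Lemma \ref{minors}, it is nonzero for some polygon.

It remains to prove (\ref{NS}). Two pulses cannot reach all of $S^3$, by dimension. Put $\varepsilon=|\theta_1-\theta_2|$. Apply the triangle inequality to the quadrilateral $a_1,b_1,x[b_2],x[a_2]$, and also to the one with the last two vertices negated. This gives
\[
|D_X-D_Y|\le\Theta,\qquad \varepsilon\le D_X+D_Y\le2\pi-\varepsilon .
\]
Let $f_1,f_2$ be the values of $D_{W_1}(y)-D_{W_k}(x)$ for the two patterns. Then $|f_1+f_2|\le2(\pi-\varepsilon)$ and $|f_1-f_2|\le2\Theta$. Therefore
\[
\min\{|f_1|,|f_2|\}\le\max\{\pi-\varepsilon,\Theta\},
\]
and $k\ge3$ pulses suffice whenever $(k-1)\Theta>\pi-\varepsilon$.

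For the converse, choose $x$ so that the arc from $x[a_2]$ to $x[b_2]$ has the same great circle, midpoint and orientation as the arc from $a_1$ to $b_1$. Choose $y$ with $y[a_2]=-x[a_2]$ and $y[b_2]=-x[b_2]$. Then $D_X=D_Y=\varepsilon/2$ at $x$, and $D_X=D_Y=\pi-\varepsilon/2$ at $y$. So $f_1=f_2=\pi-\varepsilon$, and the condition is also necessary.
\end{proof}

\section{Explicit Controls for Every Circuit}

The durations in section 4 come from Kronecker's theorem and the implicit function theorem. We now give formulae instead, and we drop all assumptions on resonance.

Two known devices are used. One is to leave a spin unchanged by waiting for a full period, as in selective excitation in magnetic resonance; see, for instance, \cite{BJ}. The other is a symmetric sequence of equal rotations with different phases, as in the theory of composite pulses \cite{Le}. We arrange these so that the total time spent in each position of the switch does not depend on the target. No pulse then has to be inverted.

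\subsection{A decomposition with fixed total duration}

Fix a unit vector $a$ and a number $\lambda\ne0$, and write $Z(\phi)=R(a,\phi)$. Let
\[
K=e^{\chi a}\cos(\eta/2)+h_0\sin(\eta/2),\qquad 0<\eta<\pi,
\]
where $h_0$ is a unit vector orthogonal to $a$. Put
\begin{equation}
\eta'=\min\{\eta,\pi-\eta\},\qquad m=\Big\lceil\frac{\pi}{4\eta'}\Big\rceil,\qquad r=8m,\qquad T=\frac{2\pi(r+1)}{|\lambda|}.\label{const}
\end{equation}

\begin{lemma}\label{fixed}
For every $w\in SU(2)$ there are $s_0,\dots,s_r>0$, given in closed form, such that $s_0+\dots+s_r=T$ and
\begin{equation}
Z(\lambda s_0)\,K\,Z(\lambda s_1)\,K\cdots K\,Z(\lambda s_r)=w.\label{word}
\end{equation}
\end{lemma}

\begin{proof}
Let $h(\phi)=e^{\phi a}h_0$ and $H(\phi)=R(h(\phi),\eta)$. Since $h_0$ anticommutes with $a$, we have $K=Z(\chi)H(0)Z(\chi)$ and $H(\phi)=Z(\phi)H(0)Z(-\phi)$. When the $s_i$ sum to $T$, the left side of (\ref{word}) is therefore
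\begin{equation}
H(\phi_1)\cdots H(\phi_r)\,Z(\lambda T+2r\chi),\qquad
\phi_i=\lambda\sum_{l<i}s_l+(2i-1)\chi.\label{phases}
\end{equation}
Any phases $\phi_1,\dots,\phi_r$ modulo $2\pi$ are obtained by choosing $s_0,\dots,s_{r-1}$ successively in $(0,2\pi/|\lambda|]$. The remainder $s_r$ is then positive. So we must write $w'=wZ(-\lambda T-2r\chi)$ as a product of $r$ factors $H(\phi_i)$.

Use the Cayley-Klein form $w'=e^{\xi a}\cos\alpha+h(\zeta)\sin\alpha$, with $0\le\alpha\le\pi/2$. Direct multiplication gives
\begin{equation}
w'=R\big(h(\zeta),\pi\big)\,R\big(h(\zeta-\xi+\pi),\pi-2\alpha\big).\label{two}
\end{equation}
(Factorizations with two axes in a plane are also treated in \cite{Sh}.) Each factor in (\ref{two}) is the $m$th power of some $R(h(\psi),\rho)$ with $0\le\rho\le\pi/m\le4\eta'$. For such a rotation define
\[
v=\sin(\rho/4),\qquad \phi=\arccos\frac{v}{\sin\eta},\qquad z=\cos^2(\eta/2)-e^{2\phi a}\sin^2(\eta/2).
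\]
The angle $\phi$ exists because $v\le\sin\eta'=\sin\eta$. Now
\[
H(\phi)H(-\phi)=z+vh_0,\qquad H(-\phi)H(\phi)=\bar z+vh_0 .
\]
Thus $|z|=\cos(\rho/4)>0$. Using $h_0\bar z=zh_0$, the product of these two quaternions is
\[
1-2v^2+2vzh_0=R(h(\arg z),\rho),
\]
where the argument is taken in the plane of $1$ and $a$. Conjugating by $Z(\psi_0)$, with $\psi_0=\psi-\arg z$, gives
\begin{equation}
R(h(\psi),\rho)=H(\psi_0+\phi)H(\psi_0-\phi)H(\psi_0-\phi)H(\psi_0+\phi).\label{four}
\end{equation}
Substitution in (\ref{two}) produces exactly $8m$ factors.
\end{proof}

Now consider an admissible network, and let $\varrho=|\mu_2|/\mu_1\in(0,1)$. Write $\|\cdot\|$ for the distance to the nearest integer.

Suppose first that $\varrho\ne1/2$. Put $l_0=1$ if $\|\varrho\|\le1/3$, and $l_0=2$ otherwise. Then $0<\|l_0\varrho\|\le1/3$. Define
\begin{equation}
l=l_0\Big\lceil\frac1{6\|l_0\varrho\|}\Big\rceil,\qquad \tau=\frac{2\pi l}{\mu_1},\label{tau}
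\end{equation}
so that $1/6\le\|l\varrho\|\le1/3$. We have $e^{\tau Y}=(\pm1,K)$, with $K=R(b_2,\mu_2\tau)$. Relative to $a=a_2$, the angle $\eta$ of $K$ satisfies
\[
\tfrac12\sin\theta_2\le\sin(\eta/2)=|\sin(\pi l\varrho)|\sin\theta_2\le\tfrac{\sqrt3}2 .
\]
Hence $\sin\theta_2\le\eta\le2\pi/3$, and $\eta'\ge\sin\theta_2$.

If $\varrho=1/2$ but $|\lambda_2|/\lambda_1\ne1/2$, interchange the names of $X$ and $Y$. If both ratios equal $1/2$, then (\ref{angles}) and (\ref{between}) give $\theta_1=\theta_2=\pi/4$. In that case $l=1$ gives $\eta=\pi/2$. So $\eta'\ge\sin\theta_2$ in all cases.

Apply Lemma \ref{fixed} with $a=a_2$ and $\lambda=\lambda_2$. Since $r$ is even, it gives
\begin{equation}
V(w)=e^{s_0X}e^{\tau Y}e^{s_1X}\cdots e^{\tau Y}e^{s_rX}=(p_0,w),\qquad p_0=R(a_1,\lambda_1T).\label{V}
\end{equation}
\textit{The first component is known in advance and does not depend on $w$.} This leads to the following procedure.

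\begin{algorithm}\label{alg}
Bang-bang controls for a target $S\in SO(4)$.
\end{algorithm}

\begin{enumerate}
\item Write $S(x)=pxq^{-1}$. Here $\pm p$ is read off from the rotation $x\mapsto S(x)S(1)^{-1}$ of $\R^3$, and $q=S(1)^{-1}p$.
\item Choose $\tau$ as above, and compute $r$, $T$ and $p_0$ from (\ref{const}) and (\ref{V}).
\item Take $k=\lceil\pi/\theta_1\rceil+1$ and either pattern of length $k$. By the construction in Lemma \ref{range}(b), join $c_1^1$ to $(pp_0^{-1})[c_k^1]$ with $k-1$ steps $\theta_1$. Read off the angles as explained after (\ref{chain}), take them in $(0,4\pi]$, and divide by the frequencies $\omega_i^1$. If a frequency is negative, take its angle in $[-4\pi,0)$ instead. The resulting product is $U=(pp_0^{-1},q_0)$ for a known $q_0$.
\item Compute $V(q_0^{-1}q)$ from (\ref{two}), (\ref{four}) and (\ref{phases}). The required product is $U\,V(q_0^{-1}q)=(p,q)$.
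\end{enumerate}

\begin{theorem}\label{explicit}
Let $L_1,L_3,C_2,C_4$ be arbitrary positive numbers.

(a) If $\nu\ne\beta$ and $\gamma\ne\delta$, Algorithm \ref{alg} prepares any element of $SO(4)$ with at most
\begin{equation}
\Big\lceil\frac{\pi}{\theta_1}\Big\rceil+2+16\Big\lceil\frac{\pi}{4\sin\theta_2}\Big\rceil<10N\label{count}
\end{equation}
pulses. If $\nu=\beta$ or $\gamma=\delta$, the network is not controllable on $SO(4)$.

(b) Every state transfer on $S^3$ is achieved in closed form with at most $16\lceil\pi/(4\sin\theta_j)\rceil+1$ pulses. Here $j=2$ if $\nu\ne\beta$ and $\gamma\ne\delta$, and $j=1$ otherwise.
\end{theorem}

\begin{proof}
The product $U$ has $\lceil\pi/\theta_1\rceil+1$ factors, and $V$ has $16m+1$. This gives the left side of (\ref{count}). The lower bound in Theorem \ref{order} holds for all admissible pairs. It gives $N\ge6$, $\lceil\pi/\theta_1\rceil+1\le N$ and $\pi/\theta_2<N-1$. Since $\sin\theta_2\ge2\theta_2/\pi$,
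\[
16\Big\lceil\frac{\pi}{4\sin\theta_2}\Big\rceil+1<\frac{4\pi}{\sin\theta_2}+17<2\pi(N-1)+17<9N .
\]
This proves (\ref{count}). For an admissible network, the product $V(y^{-1}p_0x)$ takes $x$ to $y$.

If $\nu=\beta$ or $\gamma=\delta$, the second components of $X$ and $Y$ commute, so $SO(4)$ is not generated. In this case apply Lemma \ref{fixed} to the first copy, with $\tau=\pi/(2\mu_1)$ and $K=R(b_1,\pi/2)$. Then $\sin(\eta/2)=\sin\theta_1/\sqrt2$, so $\eta'=\eta\ge\sin\theta_1$. The total durations in the two positions are $T$ and $r\tau$, whatever $w$ is. By commutativity, the product in (\ref{V}) is now $(w,q_1)$ with $q_1$ independent of $w$. Take $w=yq_1x^{-1}$.
\end{proof}

\subsection{Example}

Let $L_1=C_2=1$, $L_3=4$ and $C_4=2$. Then
\[
\frac{\lambda_1}{|\lambda_2|}=\frac{2\sqrt2+1}{2\sqrt2-1},\qquad
\frac{\mu_1^2}{\mu_2^2}=\frac{15+8\sqrt2}{15-8\sqrt2},
\]
so the pair is nonresonant. The conditions of \cite{FR} do not hold. From (\ref{angles}),
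\[
\tan\theta_1=\frac{2+\sqrt2}{2\sqrt2+1},\qquad \tan\theta_2=\frac{2-\sqrt2}{2\sqrt2-1},
\]
so $\theta_1\approx41.7^\circ$ and $\theta_2\approx17.8^\circ$. Corollary \ref{network} gives $N=12$, and Algorithm \ref{alg} uses at most $55$ pulses. By (\ref{NS}), four pulses suffice for every state transfer, and three do not.

We close this section with some comments.

\begin{enumerate}
\item[i)] Theorem \ref{transfer} and its proof explain the resonance in \cite{FR}. Let $C_2=C_4$ and $L_1\ne L_3$, and consider the transfer from $(1,0,0,0)^T$ to $(0,0,1,0)^T$. Here $\Theta=\pi/2$, $a_1=a_2=\qi$ and $b_1=b_2=(\qi-\qk)/\sqrt2$. Both $D_X$ and $D_Y$ must change from $0$ to $\pi$. For three pulses this is the case of equality in (\ref{gap}). By (\ref{straight}), a solution requires $(\nu+\beta)/(\beta-\nu)$ to be a quotient of two odd integers. So, when $C_2=C_4$, every factorization with three factors needs a resonance. If that ratio is irrational, exactly four pulses are needed.

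\item[ii)] Theorem \ref{order} also applies to $n$ copies of the third order network of \cite{FR} operated by a common switch. There $G=SO(3)^n$ and every $\theta_j$ equals $\pi/2$. For generic circuit elements, $3n$ pulses are optimal for almost every target. If $n$ is even, they suffice for all targets.

\item[iii)] The controls of section 4 minimize the number of pulses, and we give no bound on their duration. Algorithm \ref{alg} uses more pulses, but all its durations are explicit.
\end{enumerate}

\section{Conclusions}

The fourth order network can be steered exactly, in closed form and with positive durations, between any two states of equal energy and for any circuit elements. For generic elements, the least number of pulses is given by Corollary \ref{network} on $SO(4)$ and by Theorem \ref{transfer} on $S^3$. Both results rest on the linear independence of the minors of a spherical polygon, which also handles any number of $SU(2)$ systems with one switch.

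Two questions are not settled here. In the exceptional cases of Theorem \ref{order}, we have not decided whether the finitely many remaining targets need the extra pulse. At resonances of low order, the value of $N$ for the network is determined only within a factor of ten.

\end{document}
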